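\documentclass[aps,pre,twocolumn,10pt,floatfix]{revtex4}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Matter-wave dark solitons: an analytical law for the decay times}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The distribution of dark soliton decay times in a finite-temperature quasi-condensate, so far obtained from simulations and described by lognormal fits, is derived analytically. Following the soliton through its Lax eigenvalue reduces the stochastic Gross-Pitaevskii equation, at low temperature, to a Langevin equation that is not restricted to small speeds or amplitudes, and gives the spread of imprinted solitons in closed form. For weak damping, we prove that the decay time of this equation is a logarithmic function of the length of an explicit Gaussian vector, up to an error that vanishes with temperature uniformly in the initial speed. The tail of the distribution is {\it exponential}, not lognormal. The law explains why the noise-free theory captures the {\it mean} decay time in a trap, and determines when noise prolongs the life of a deep soliton in a uniform gas.
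\end{abstract}

\maketitle

{\it Introduction.}
Dark solitons are among the most accessible nonlinear excitations of atomic Bose-Einstein condensates \cite{Burger,Denschlag,Becker,Weller}. In a harmonic trap of frequency $\omega_z$ they oscillate at $\omega_z/\sqrt2$, whatever their amplitude \cite{BA,KP,PFK}. Contact with a thermal cloud makes the oscillation grow until the soliton disappears \cite{Fedichev}, at a time that varies strongly from shot to shot \cite{Becker,Aycock}.

To date, the statistics of this time have been studied mainly by simulation. Cockburn {\it et al.} \cite{C10} obtained histograms of imprinted depths and decay times from the stochastic Gross-Pitaevskii equation (SGPE) \cite{Stoof,GD}; their analytical results concern the noise-free, dissipative equation (DGPE). The histograms were later fitted by a lognormal law \cite{C11}, which has also been used to analyse experimental data \cite{Aycock}. For a uniform gas, Wright and Bradley \cite{WB} solved the noise-free problem and found numerically that noise prolongs the life of the soliton. They inferred that the DGPE lifetime is a lower bound on the mean, and left the analytical treatment of the noise open. Kinetic theories of scattering from excitations or impurities do include noise \cite{Fedichev,Aycock,Hurst}, but are solved for slow solitons; Ref.~\cite{Hurst} obtains a survival probability by extending the linear equation up to the speed of sound.

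In this Letter we calculate the distribution from the SGPE with no fitted parameter. We:
(i) derive a nonlinear Langevin equation for the soliton, with position-dependent damping;
(ii) obtain the distribution of imprinted solitons;
(iii) obtain the distribution of decay times, Eq.~(\ref{law}), with an error bound, and the rate of its tail;
(iv) compute the shift of the mean decay time from its DGPE value.
Results (i) and (ii) are leading-order perturbation theory for the field equation. Results (iii) and (iv) are proved for the resulting Langevin equation in the limit of weak damping.

{\it Stochastic Dynamics:}
We measure energy, time, length and density in units of $\mu$, $\hbar/\mu$, $\xi=\hbar/\sqrt{m\mu}$ and $n_0=\mu/g$, where $\mu$ is the chemical potential and $g$ the 1D coupling. The SGPE is then
\begin{gather}
d\psi=-(i+\gamma)H\psi\,dt+dW, \label{sgpe}\\
H=-\tfrac12\partial_z^2+V+|\psi|^2-1, \nonumber
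\end{gather}
with $\langle dW^*(z)dW(z')\rangle=2\gamma(z)\theta\,\delta(z-z')dt$, $V=\Omega^2z^2/2$ and
\begin{equation}
\Omega=\frac{\hbar\omega_z}{\mu},\qquad \theta=\frac{k_BT}{n_0\xi\mu}.
\end{equation}
The Thomas-Fermi radius is $R=\sqrt2/\Omega$. The damping $\gamma$ is a smooth, even, positive function of $z/R$. In the simulations of Refs.~\cite{C10,C11} at $T=150$~nK, $\Omega=1/395$, $\theta\approx0.03$ and $\gamma\approx1.4\times10^{-4}$.

On a fluctuating background, the soliton is conveniently identified with an isolated eigenvalue of the Lax operator \cite{ZS,Ossi,Saha},
\begin{equation}
\begin{pmatrix}-i\partial_z&\psi\\ \psi^*&i\partial_z\end{pmatrix}\chi=\lambda\chi,\qquad \int\chi^\dagger\chi\,dz=1.
\end{equation}
In a trap the operator is taken on a window around the soliton, much longer than the core and much shorter than $R$; the dependence on the window is exponentially weak. Let $\rho=\chi^\dagger\chi$ and $f=\chi_1^*\chi_2$. The eigenvalue problem gives
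\begin{equation}
f'=-2i\lambda f+i\psi^*\rho,\qquad \rho'=4\,{\rm Im}(f\psi), \label{sq}
\end{equation}
and $(|\chi_1|^2-|\chi_2|^2)'=0$, so that $|f|=\rho/2$. A change $\delta\psi$ shifts the eigenvalue by $\delta\lambda=2\,{\rm Re}\int f\delta\psi\,dz$.

The conservative part of Eq.~(\ref{sgpe}) therefore contributes $2\,{\rm Im}\int fH\psi\,dz$ to $\dot\lambda$. By Eq.~(\ref{sq}), ${\rm Re}\int f\psi'dz=-(\lambda/2)\int\rho'dz=0$, and hence
\begin{equation}
-\tfrac12{\rm Im}\!\int\! f\psi''dz=\tfrac12{\rm Im}\!\int\! f'\psi'dz=-\tfrac14\!\int\!\rho'|\psi|^2dz. \nonumber
\end{equation}
This cancels the nonlinear term, leaving only the potential. Thus, with no ansatz for $\psi$,
\begin{align}
d\lambda={}&\Big[-\tfrac12\!\int\!\rho V'dz-2\,{\rm Re}\!\int\!\gamma fH\psi\,dz+I\Big]dt\nonumber\\
&+\Big(\theta\!\int\!\gamma\rho^2dz\Big)^{1/2}dB, \label{exact}
\end{align}
where $B$ is a real Wiener process and $I=O(\gamma\theta)$ is the It\^o correction (the mean second-order level shift). The integrals are confined to the core by $\rho$. The non-decaying background, which obstructs a collective-coordinate treatment of the noise \cite{WB}, thus causes no divergence.

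At leading order we evaluate Eq.~(\ref{exact}) on the local soliton
\begin{equation}
\psi_s=\kappa\tanh\kappa(z-z_0)+iv,\quad \kappa^2=1-V(z_0)-v^2, \nonumber
\end{equation}
whose depth is $\kappa^2$. For this field $\lambda=v$, $\rho=(\kappa/2)\,{\rm sech}^2\kappa(z-z_0)$, $f=-i\rho/2$, $H\psi_s=-2iv\kappa\rho$ and $\int\rho^2dz=\kappa/3$. We obtain $dz_0=v\,dt$ and
\begin{equation}
dv=\Big[-\frac{\Omega^2}{2}z_0+\frac23\gamma\kappa^2v\Big]dt+\sqrt{\frac{\gamma\theta\kappa}{3}}\,dB, \label{lang}
\end{equation}
with $\gamma=\gamma(z_0)$.

The neglected terms are of the following sizes. The variation of the trap across the core, and the shelf radiated by the soliton, give relative corrections $O(\Omega)$ and $O(\gamma)$. Thermal phonons distort the core by $O(\sqrt\theta)$, with zero mean, and act in three ways. First, through the damping term they exert a random force $O(\gamma\sqrt\theta)$, which adds $O(\gamma^2\theta)$ to the diffusion coefficient $O(\gamma\theta)$. Second, their flow $U$ advects the soliton, $\dot z_0=\lambda+U/2$. The spectral density of $U$ is $O(\theta)$, so $z_0/R$ diffuses at a rate $O(\Omega^2\theta)$. The trap does not enhance this resonantly, since the harmonics of $\omega\equiv\Omega/\sqrt2$ fall between the phonon frequencies $\omega\sqrt{n(n+1)}$ \cite{Petrov}. Third, at second order they shift the oscillation frequency and, like $I$, add a drift $O(\gamma\theta)$, which by parity is odd in $(z_0,v)$. Equation~(\ref{lang}) therefore requires
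\begin{equation}
\gamma,\Omega\ll1,\qquad \Omega^2\ll\gamma,\qquad \theta\ll\kappa^3 .
\end{equation}
The last condition says that the soliton energy $E=4\kappa^3/3$ is large compared with the temperature. For the parameters above, $\Omega^2/\gamma\approx0.05$.

Several known results are recovered. The anti-damping force equals $-(D/\theta)\partial_vE$ with $D=\gamma\theta\kappa/6$, as the Einstein relation demands. For $\theta=\Omega=0$ we find the equation of Ref.~\cite{WB}. For small amplitudes we find the linearized equation of Ref.~\cite{C10}, with noise of the form used in Refs.~\cite{Aycock,Hurst}; the analogous velocity diffusion of optical dark solitons is well known \cite{Jitter}. At finite amplitude Eq.~(\ref{lang}) differs from Eq.~(6) of Ref.~\cite{C10}, in which a factor $1-v^2$ multiplies both forces. That factor makes the undamped period depend on amplitude, whereas Eq.~(\ref{lang}) is isochronous, in agreement with Refs.~\cite{KP,PFK}.

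{\it The imprinted soliton.}
As in Refs.~\cite{C10,WB}, the soliton is created at $z=0$ by multiplying the equilibrium field $\sqrt{1+\delta n}\,e^{i\phi}$ by $\psi_s$ with $v=v_0$ and $\kappa=\kappa_0$. For $\theta\ll1$, $\phi'$ and $\delta n$ are independent Gaussian fields with spectra $\theta$ and $\theta/(1+k^2/4)$ \cite{Petrov,MC}. Across the core, $\delta\psi=\psi_s(\delta n/2+i\phi)$. Using $\rho'=-2\kappa_0\rho\tanh\kappa_0z$, the eigenvalue shift is
\begin{equation}
\delta v=\tfrac12\int\rho\,(\phi'+v_0\,\delta n)\,dz .
\end{equation}
Only the phase gradient enters, so global phase coherence is not needed.

The Fourier transform of $\rho$ is $\pi x/\sinh\pi x$, with $x=k/2\kappa_0$. Differentiating Binet's formula and integrating by parts gives
\begin{equation}
\int_0^\infty\!\frac{\pi x^2\,dx}{(x^2+\beta^2)\sinh^2\pi x}=\beta\Psi_1(\beta)-1-\frac1{2\beta}, \nonumber
\end{equation}
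where $\Psi_1$ is the trigamma function. The initial velocity is therefore Gaussian, with mean $v_0$ and variance
\begin{equation}
\sigma_v^2=\theta\left\{\frac{\kappa_0}{12}+\frac{v_0^2}{2\kappa_0}\left[\frac{\Psi_1(1/\kappa_0)}{\kappa_0}-1-\frac{\kappa_0}{2}\right]\right\}. \label{imprint}
\end{equation}
The depth $1-v^2$ is then skewed towards shallow solitons. For $v_0=0.25$ and $T=175$~nK ($\theta=0.034$), $\sigma_v/v_0=22\%$. Reference~\cite{C10} reports an asymmetric depth histogram and a speed spread of about $30\%$, although it uses measured depths rather than eigenvalues.

{\it Weak damping and the DGPE lifetime.}
Define
\begin{equation}
u=1-\kappa^2=\frac{z_0^2}{R^2}+v^2,\qquad \Gamma=\frac23\gamma(0).
\end{equation}
The decay time $\tau$ is the first time at which the depth falls to a fixed visibility threshold $\kappa_*^2=1-u_*$. We treat the trap ($\nu=2$) and the uniform gas with constant $\gamma$ ($\nu=1$) together, using the slow time $s=\Gamma_\nu t$ with $\Gamma_\nu=2\Gamma/\nu$.

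In the trap we take $\epsilon\equiv\Gamma/2\omega\ll1$, the weakly anti-damped regime of Ref.~\cite{C10}, where $\epsilon\approx0.03$. For $u\le u_*$, the amplitude $(v+iz_0/R)e^{-i\omega t}$ obeys an It\^o equation whose coefficients are smooth and periodic in the fast time. By the averaging theorem \cite{Khas}, such a process converges in law as $\epsilon\to0$, on bounded intervals of $s$, to the diffusion with time-averaged drift and diffusion matrix. The limit is nondegenerate at the threshold, so $\tau$ converges in law as well. It\^o's formula then gives
\begin{equation}
du=\Big[Gu(1-u)+\frac{\nu\theta}{4}G_0\kappa\Big]ds+\sqrt{\theta Gu\kappa}\,dB. \label{avg}
\end{equation}
Here $G(u)$ and $G_0(u)$ are the averages over the orbital phase $\varphi$ of $2\hat\gamma\cos^2\varphi$ and $\hat\gamma$, where $\hat\gamma=\gamma(R\sqrt u\sin\varphi)/\gamma(0)$. For constant damping $G=G_0=1$. For $\nu=1$, Eq.~(\ref{avg}) follows from Eq.~(\ref{lang}) with no averaging.

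The drift is linearized by the variable $w(u)$ defined by
\begin{equation}
\frac{d\ln w}{du}=\frac1{Gu(1-u)},\qquad \lim_{u\to0}\frac wu=1. \label{w}
\end{equation}
For constant damping, $w=u/(1-u)$. Without noise $w=w_0e^s$, with $w_0=w(v_0^2)$, so the DGPE lifetime is
\begin{equation}
\tau_0=\Gamma_\nu^{-1}\ln(w_*/w_0),\qquad w_*=w(u_*).
\end{equation}
This extends the lifetime formula of Ref.~\cite{WB} to a trap and to any profile $\gamma(z)$.

{\it Analytical Results.}
With noise, Eq.~(\ref{avg}) becomes $dw=(w+\theta c)\,ds+\sqrt{\theta w}\,h\,dB$, where $h^2=w/(Gu\kappa^3)$ and $c$ are smooth, with $h(0)=1$ and $c(0)=\nu/4$. Consequently $w$ has the law of $|{\bf Z}|^2$ for a $\nu$-component vector obeying
\begin{equation}
d{\bf Z}=\tfrac12(1+\theta b)\,{\bf Z}\,ds+\tfrac12\sqrt\theta\,h\,d{\bf B}, \label{Z}
\end{equation}
where $b=(c-\nu h^2/4)/w$ is smooth and bounded. The initial value is ${\bf Z}_0={\rm sgn}(v)\sqrt{w(v^2)}\,{\bf e}_1$, with $v$ distributed as in Eq.~(\ref{imprint}). We take $v_0\ge0$ and discard the exponentially rare values of $v$ beyond the threshold.

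It is known from the decay of unstable states that noise near a repelling point acts as a Gaussian initial condition \cite{Haake,Arecchi,Bakhtin}. The solitons of Ref.~\cite{C10} start only a few $k_BT$ below the black soliton, and noise also matters in their nonlinear stage. We therefore need a version of this idea that holds uniformly in the starting point.

Let ${\bf A}$ be a Gaussian vector with mean $\sqrt{w_0}\,{\bf e}_1$ and independent components. Its variance is $\sigma_\parallel^2$ along ${\bf e}_1$ and, for $\nu=2$, $\sigma_\perp^2$ across it, where
\begin{gather}
\sigma_\perp^2=\frac{\theta J}{4},\qquad
\sigma_\parallel^2=\frac{\theta J}{4}+\frac{w_0\,\sigma_v^2}{G(v_0^2)^2v_0^2\kappa_0^4}, \label{sig}\\
J=\int_0^{\Gamma_\nu\tau_0}\!\!e^{-s}h^2(w_0e^s)\,ds=w_0\!\int_{v_0^2}^{u_*}\!\frac{du}{G^2u^2\kappa^5}. \nonumber
\end{gather}
For constant damping, $J=2w_0[Q(\kappa_0)-Q(\kappa_*)]$ with
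\begin{equation}
Q(\kappa)=\frac52\,{\rm artanh}\,\kappa+\frac{\kappa}{2(1-\kappa^2)}-\frac2\kappa-\frac1{3\kappa^3}. \nonumber
\end{equation}
Our main result is that, in distribution,
\begin{equation}
\tau\simeq\frac1{\Gamma_\nu}\ln\frac{w_*}{|{\bf A}|^2}. \label{law}
\end{equation}
Precisely, fix $v_{\max}<\sqrt{u_*}$ and set $\ell=\ln(1/\theta)$. For Eq.~(\ref{avg}) and small $\theta$,
\begin{equation}
\Big|{\rm Pr}(\tau>t)-{\rm Pr}\big(|{\bf A}|^2<w_*e^{-\Gamma_\nu t}\big)\Big|\le C\sqrt\theta\,\ell^{3/2} \label{bound}
\end{equation}
for {\it all} $t\ge0$ and {\it all} $0\le v_0\le v_{\max}$. Here and below, $C$ denotes constants independent of $\theta$, $t$ and $v_0$. With $r=\sqrt{w_*}\,e^{-\Gamma_\nu t/2}$, the density of the law (\ref{law}) in the trap is
\begin{align}
P(t)=\frac{\Gamma r^2}{4\pi\sigma_\parallel\sigma_\perp}\int_0^{2\pi}\!\!d\varphi\,
\exp\Big[&-\frac{(r\cos\varphi-\sqrt{w_0})^2}{2\sigma_\parallel^2}\nonumber\\
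&-\frac{r^2\sin^2\varphi}{2\sigma_\perp^2}\Big], \label{P2}
\end{align}
and in the uniform gas it is
\begin{equation}
P(t)=\frac{\Gamma r}{\sqrt{2\pi}\,\sigma_\parallel}\sum_\pm e^{-(r\pm\sqrt{w_0})^2/2\sigma_\parallel^2}. \label{P1}
\end{equation}

To prove Eq.~(\ref{bound}), continue $h$ as a constant beyond $w_*$, and $b$ as a smooth function of compact support. Then ${\bf Y}_s=e^{-s/2}{\bf Z}_s$ is defined for all $s$, and
\begin{equation}
{\bf Y}_s={\bf Z}_0+\frac{\sqrt\theta}{2}\int_0^se^{-s'/2}h(w_{s'})\,d{\bf B}_{s'}+O(\theta), \label{Y}
\end{equation}
where the last term is bounded by $C\theta$ on every path. The scaled decay time $S=\Gamma_\nu\tau$ is the first time at which $|{\bf Y}_s|$ reaches $r_s=\sqrt{w_*}\,e^{-s/2}$. Define a Gaussian process $\tilde{\bf Y}_s$ from Eq.~(\ref{Y}) by dropping the last term, linearizing ${\bf Z}_0$ in $v-v_0$, and replacing $h(w_{s'})$ by $h(w_0e^{s'})$. At $s=\Gamma_\nu\tau_0$ it has the law of ${\bf A}$.

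We use the exponential inequality for a continuous martingale $N$ with $N_0=0$ and quadratic variation $[N]$ \cite{RY}: for any $\alpha>0$,
\begin{equation}
{\rm Pr}\Big(\sup_s\big\{N_s-\tfrac\alpha2[N]_s\big\}\ge\ell/\alpha\Big)\le e^{-\ell}=\theta. \nonumber
\end{equation}
The following three estimates hold outside an event of probability $O(\theta)$.

(a) We have $|v-v_0|\le C\sqrt{\theta\ell}$, and each component of the integral term in Eq.~(\ref{Y}) has $[N]\le C\theta$. Taking $\alpha=\sqrt{\ell/\theta}$ gives $|{\bf Y}_s-\sqrt{w_0}\,{\bf e}_1|\le C\sqrt{\theta\ell}$ for all $s$.

(b) Since $h$ is bounded and Lipschitz in $|{\bf Z}|$, (a) implies $|h(w_s)-h(w_0e^s)|^2\le C\min(1,\theta\ell e^s)$. The martingale part of ${\bf Y}-\tilde{\bf Y}$ therefore has
\begin{equation}
[N]\le C\theta\int_0^\infty\!\min(e^{-s},\theta\ell)\,ds\le C\theta^2\ell^2. \nonumber
\end{equation}
Linearizing ${\bf Z}_0$ costs $O(\theta\ell)$. Taking $\alpha=1/(\theta\sqrt\ell)$ gives $|{\bf Y}_s-\tilde{\bf Y}_s|\le\delta\equiv C\theta\ell^{3/2}$ for all $s$.

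(c) For $s\ge S$, let $N_s$ be the martingale part of ${\bf Y}_s-{\bf Y}_S$ along ${\bf Y}_S$. Then $[N]_s\le C\theta(e^{-S}-e^{-s})\le C_1\theta(r_S-r_s)$. Applying the inequality to $-N$ with $\alpha=2/(C_1\theta)$ gives $N_s\ge r_s-r_S-C_1\theta\ell/2$. Hence $|{\bf Y}_s|\ge r_s-\delta$ for all $s\ge S$.

By (b) and (c), up to terms $O(\theta)$,
\begin{equation}
{\rm Pr}(|\tilde{\bf Y}_s|<r_s-2\delta)\le{\rm Pr}(S>s)\le{\rm Pr}(|\tilde{\bf Y}_s|<r_s+\delta). \nonumber
\end{equation}
If $|r_s-\sqrt{w_0}|>C\sqrt{\theta\ell}$, then (a) shows that both probabilities in Eq.~(\ref{bound}) lie within $O(\theta)$ of the same value, 0 or 1. Otherwise $s$ is bounded away from zero, because $v_0\le v_{\max}$, and the variances of $\tilde{\bf Y}_s$ are of order $\theta$. A shell of width $3\delta$ then has probability $O(\delta/\sqrt\theta)$. Moreover, these variances differ from those of ${\bf A}$ by at most $C\theta|e^{-s}-w_0/w_*|\le C\theta\sqrt{\theta\ell}$, so the two Gaussian laws differ by $O(\sqrt{\theta\ell})$ in total variation. This proves Eq.~(\ref{bound}). Only the boundedness of $b$ was used, so the odd $O(\gamma\theta)$ drift omitted from Eq.~(\ref{lang}) would not change the result.

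{\it Long-lived solitons.}
Both Eq.~(\ref{P2}) and Eq.~(\ref{P1}) decay as $e^{-\Gamma t}$. The long-lived solitons are the realisations in which noise nearly cancels the initial amplitude, ${\bf A}\approx0$. The bound (\ref{bound}) does not control very small probabilities, so we establish the tail separately, for constant damping.

The generator of Eq.~(\ref{avg}) is
\begin{equation}
{\cal G}=\Big[u(1-u)+\frac{\nu\theta\kappa}{4}\Big]\partial_u+\frac{\theta u\kappa}{2}\partial_u^2 . \nonumber
\end{equation}
For $F=\kappa^{-\nu-1}e^{E/\theta}$, direct differentiation gives
\begin{equation}
{\cal G}F=-\Big(\frac\nu2-\zeta\Big)F,\quad \zeta=\frac{\theta(\nu+1)(\nu+3u)}{8\kappa^3}. \label{F}
\end{equation}
On $[0,u_*]$, $F$ is bounded above and away from zero, and $2\zeta/\nu\le2\theta/\kappa_*^3$. Hence $F(u)\exp[\Gamma(1-2\theta/\kappa_*^3)t]$ is a supermartingale up to $\tau$. This bounds from below the rate $\Lambda=-\lim_{t\to\infty}t^{-1}\ln{\rm Pr}(\tau>t)$.

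For an upper bound, note that ${\cal G}$ is self-adjoint with weight $u^{\nu/2-1}\kappa^{-1}e^{-E/\theta}$, and that $\Lambda/\Gamma_\nu$ is the lowest eigenvalue of $-{\cal G}$ with absorption at $u_*$. In the Rayleigh quotient of $F-F(u_*)$, the terms containing $F(u_*)$ are exponentially small in $1/\theta$. The rest is an average of $\nu/2-\zeta$, with $\zeta\ge\theta/4$. For small $\theta$, therefore,
\begin{equation}
\Gamma\,(1-2\theta/\kappa_*^3)\le\Lambda\le\Gamma. \label{tail}
\end{equation}
At leading order the rate is $2\gamma\mu/3\hbar$ in physical units, with or without the trap. A lognormal tail decays more slowly than any exponential. A lognormal fit may thus describe the body of a histogram, but it overestimates the number of very long-lived solitons.

{\it The mean decay time and its comparison with the DGPE.}
For deep solitons, set $v_0=a\sqrt\theta$ and let $\theta\to0$. Then $J\to1$, and ${\bf X}={\bf A}/\sqrt\theta$ has mean $a{\bf e}_1$ and variances
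\begin{equation}
\frac{\sigma_\parallel^2}{\theta}=\frac14+\frac1{12},\qquad \frac{\sigma_\perp^2}{\theta}=\frac14 .
\end{equation}
The dynamical noise contributes three times the variance of the imprinting noise along ${\bf e}_1$, consistent with its numerically observed dominance \cite{C11}. The profile of $\gamma(z)$ enters only through $w_*$, and so merely shifts the distribution.

In this limit the moments converge too, because both tails of $S-\ell$ are exponentially bounded uniformly in $\theta$. On the early side, $e^{-S}=|{\bf Y}_S|^2/w_*$ has mean $O(\theta)$ by Eq.~(\ref{Y}). On the late side, consider $K({\bf Z})=\langle|{\bf Z}+\sqrt\theta\,{\bf q}/2|^{-1/2}\rangle$, with ${\bf q}$ a standard normal vector. By homogeneity and the heat equation, $\frac12{\bf Z}\cdot\nabla K+\frac\theta8\nabla^2K=-K/4$. Since $|{\bf Z}||\nabla K|+|{\bf Z}|^2|\nabla^2K|\le CK$ and $|h^2-1|\le C|{\bf Z}|^2$, the remaining terms in the generator of Eq.~(\ref{Z}) contribute at most $C\theta K$. Also $C^{-1}\le K\le C\theta^{-1/4}$ for $w\le w_*$. Optional stopping then gives $\langle e^{(1/4-C\theta)S}\rangle\le C\theta^{-1/4}$, as required.

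Consider first an initially black soliton in the trap, whose DGPE lifetime is infinite. In polar coordinates, $-\ln|{\bf X}|^2$ is the sum of a Gumbel variable and an independent function of the angle, whose moments follow from its Fourier series. With $\gamma_E$ denoting Euler's constant,
\begin{align}
\Gamma\langle\tau\rangle&=\ln\frac{w_*}{\theta}+\gamma_E+\ln\frac{24}{7+4\sqrt3}+o(1),\\
\Gamma^2\,{\rm Var}\,\tau&=\frac{\pi^2}{6}+2\,{\rm Li}_2\big[(7-4\sqrt3)^2\big]+o(1). \label{var}
\end{align}
The standard deviation is thus $1.29/\Gamma$, whatever the threshold and however weak the noise.

For $a>0$, the shift $\Delta=\Gamma_\nu(\langle\tau\rangle-\tau_0)$ tends to $\langle\ln(a^2/|{\bf X}|^2)\rangle$. In the trap, the average of $\ln|{\bf X}|^2$ over a circle of radius $\varrho$ centered at $x{\bf e}_1$ is $\ln\max(x^2,\varrho^2)$. Averaging over the isotropic dynamical noise therefore gives
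\begin{equation}
\Delta=\Big\langle\ln\frac{a^2}{x^2}-E_1(2x^2)\Big\rangle_x , \label{D2}
\end{equation}
where $E_1$ is the exponential integral and $x$ is Gaussian with mean $a$ and variance $1/12$. Without imprinting noise the shift would be negative and exponentially small in $a^2$. With it, $\Delta\simeq1/(12a^2)$ at large $a$, while the spread of $\Gamma\tau$ is $2/(\sqrt3a)$. For $v_0=0.25$ and $\theta=0.034$ these estimates are $0.05$ and $0.9$. This explains why the DGPE was found to reproduce the mean of a very broad distribution \cite{C10,C11}: the logarithm is harmonic in the phase plane, so isotropic noise hardly changes its average.

In the uniform gas there is no such cancellation. With $p=\sqrt3a$ and $q$ a standard normal variable, $\Delta=\ln p^2-\langle\ln(p+q)^2\rangle$, so that
\begin{equation}
\frac{d\Delta}{dp}=\frac{2{\cal D}'(p)}{p},\qquad {\cal D}(p)=e^{-p^2/2}\!\int_0^p\!e^{x^2/2}dx .
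\end{equation}
The function ${\cal D}$ has a single maximum for $p>0$, since ${\cal D}''=-{\cal D}$ wherever ${\cal D}'=0$. Thus $\Delta$ rises from $-\infty$, changes sign exactly once, and then falls to zero as $1/(3a^2)$. The series $\langle\ln(p+q)^2\rangle=-\gamma_E-\ln2+p^2-p^4/6+p^6/45-\dots$ places the zero at $p\approx0.64$. For deep solitons, the lower bound proposed in Ref.~\cite{WB} therefore holds when
\begin{equation}
v_0>0.37\sqrt\theta,
\end{equation}
and fails for slower ones. The mean life is prolonged by $\theta/(4\gamma v_0^2)$ for $\sqrt\theta\ll v_0\ll1$.

{\em Discussion:}
The distributions of imprinted solitons and of decay times, obtained numerically in Ref.~\cite{C10}, are given at low temperature by Eqs.~(\ref{imprint}) and (\ref{law}). They depend only on the temperature, the damping, the imprinted speed and the visibility threshold. For example, take the $150$~nK parameters quoted above, with constant $\gamma$, $v_0=0.25$ and an illustrative threshold at half the peak density. Then $\Gamma^{-1}\approx27\omega_z^{-1}$, $\tau_0\approx73\omega_z^{-1}$, $\sqrt{w_0}\approx0.26$, $\sigma_\parallel\approx0.12$ and $\sigma_\perp\approx0.11$. The nonlinear stage raises $J$ from 1 to $1.5$, so a purely linear theory would miss a third of the dynamical variance of ${\bf A}$.

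The reduction of the SGPE to Eq.~(\ref{lang}) is a perturbative expansion, not a theorem. The bound (\ref{bound}) is asymptotic, its constant has not been evaluated, and we have not tested the formulas against new simulations. We have also assumed a sharp threshold, whereas losing a soliton in a noisy background adds some scatter of its own. The width (\ref{var}) and the tail rate (\ref{tail}) do not depend on the threshold at leading order. They offer the cleanest tests of the theory, and a way to measure the damping from survival data alone.

\begin{thebibliography}{99}
\bibitem{Burger} S. Burger {\it et al.}, Phys. Rev. Lett. {\bf 83}, 5198 (1999).
\bibitem{Denschlag} J. Denschlag {\it et al.}, Science {\bf 287}, 97 (2000).
\bibitem{Becker} C. Becker {\it et al.}, Nature Phys. {\bf 4}, 496 (2008).
\bibitem{Weller} A. Weller {\it et al.}, Phys. Rev. Lett. {\bf 101}, 130401 (2008).
\bibitem{BA} Th. Busch and J.R. Anglin, Phys. Rev. Lett. {\bf 84}, 2298 (2000).
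\bibitem{KP} V.V. Konotop and L. Pitaevskii, Phys. Rev. Lett. {\bf 93}, 240403 (2004).
\bibitem{PFK} D.E. Pelinovsky, D.J. Frantzeskakis, and P.G. Kevrekidis, Phys. Rev. E {\bf 72}, 016615 (2005).
\bibitem{Fedichev} P.O. Fedichev, A.E. Muryshev, and G.V. Shlyapnikov, Phys. Rev. A {\bf 60}, 3220 (1999).
\bibitem{Aycock} L.M. Aycock {\it et al.}, Proc. Natl. Acad. Sci. USA {\bf 114}, 2503 (2017).
\bibitem{C10} S.P. Cockburn, H.E. Nistazakis, T.P. Horikis, P.G. Kevrekidis, N.P. Proukakis, and D.J. Frantzeskakis, Phys. Rev. Lett. {\bf 104}, 174101 (2010); arXiv:0909.1660.
\bibitem{Stoof} H.T.C. Stoof, J. Low Temp. Phys. {\bf 114}, 11 (1999).
\bibitem{GD} C.W. Gardiner and M.J. Davis, J. Phys. B {\bf 36}, 4731 (2003).
\bibitem{C11} S.P. Cockburn {\it et al.}, Phys. Rev. A {\bf 84}, 043640 (2011).
\bibitem{WB} K.J. Wright and A.S. Bradley, arXiv:1104.2691.
\bibitem{Hurst} H.M. Hurst, D.K. Efimkin, I.B. Spielman, and V. Galitski, Phys. Rev. A {\bf 95}, 053604 (2017).
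\bibitem{ZS} V.E. Zakharov and A.B. Shabat, Sov. Phys. JETP {\bf 37}, 823 (1973).
\bibitem{Ossi} For deterministic perturbation theory based on the Lax operator, see N. Ossi, B. Prinari, and J. Yang, arXiv:2512.20585, and references therein.
\bibitem{Saha} A.K. Saha and R. Dubessy, arXiv:2210.09812.
\bibitem{Petrov} D.S. Petrov, G.V. Shlyapnikov, and J.T.M. Walraven, Phys. Rev. Lett. {\bf 85}, 3745 (2000).
\bibitem{Jitter} Yu.S. Kivshar, M. Haelterman, Ph. Emplit, and J.-P. Hamaide, Opt. Lett. {\bf 19}, 19 (1994); J.F. Corney and P.D. Drummond, arXiv:quant-ph/9912096.
\bibitem{MC} C. Mora and Y. Castin, Phys. Rev. A {\bf 67}, 053615 (2003).
\bibitem{Khas} R.Z. Khasminskii, Kybernetika {\bf 4}, 260 (1968).
\bibitem{Haake} F. Haake, J.W. Haus, and R. Glauber, Phys. Rev. A {\bf 23}, 3255 (1981).
\bibitem{Arecchi} F.T. Arecchi, A. Politi, and L. Ulivi, Nuovo Cimento B {\bf 71}, 119 (1982).
\bibitem{Bakhtin} Y. Bakhtin, Stoch. Proc. Appl. {\bf 118}, 839 (2008).
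\bibitem{RY} D. Revuz and M. Yor, {\it Continuous Martingales and Brownian Motion}, 3rd ed. (Springer, Berlin, 1999), Ch.~IV.
\end{thebibliography}
\end{document}
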